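# Square function and maximal function estimates for first-order systems without ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosén proved square function and maximal function estimates for $B_1D_1+D_2B_2$, where the $D_i$ are first-order systems that are elliptic on their ranges and the $B_i$ are bounded accretive coefficients. We prove such estimates when either or both of the $D_i$ instead satisfy an algebraic condition that allows real characteristics. The condition is sharp. For an injective system $D$, it holds if and only if $DB$ has square function estimates for every accretive $B$.

## 1. Introduction

Let $\mathcal H=L^2(\mathbb R^d;\mathbb C^N)$. A *system* is a self-adjoint operator $D=-i\sum A_k\partial_k$ with constant Hermitian matrices $A_k$. Its symbol is $D(\xi)=\sum\xi_kA_k$. A bounded multiplication operator $B$ is *accretive on a subspace* if $\operatorname{Re}\langle Bf,f\rangle\gtrsim\|f\|^2$ there. It is *accretive* if this holds on $\mathcal H$.

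Let $D_1,D_2$ be systems with orthogonal ranges, let $B_i$ be accretive on $\operatorname{ran}D_i$, and let $\omega<\pi/2$ be the larger of the two angles of accretivity. Put
$$T=B_1D_1+D_2B_2,\qquad \operatorname{dom}T=\operatorname{dom}D_1\cap\operatorname{dom}(D_2B_2).$$
Throughout, $\psi$ and $\phi$ are holomorphic on an open bisector of angle in $(\omega,\pi/2)$, and for some $s>0$
$$|\psi(\lambda)|\lesssim\min(|\lambda|^s,|\lambda|^{-s}),\qquad|\phi(\lambda)-1|\lesssim|\lambda|^s,\qquad|\phi(\lambda)|\lesssim|\lambda|^{-s}.$$
We call $\psi$ *nondegenerate* if it vanishes identically on neither half of the bisector. With $W(t,x)=(t/2,2t)\times B(x,t)$, set
$$\|F_t\|_{\rm sq}^2=\int_0^\infty\|F_t\|^2\frac{dt}t,\qquad \widetilde N_qF(x)=\sup_{t>0}\Big(\frac1{|W(t,x)|}\iint_{W(t,x)}|F|^q\Big)^{1/q}.$$

### Previous results

The standard hypothesis is ellipticity on the range:

> **(E)** $|D(\xi)z|\gtrsim|\xi||z|$ for all $\xi$ and all $z\in\operatorname{ran}D(\xi)$.

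Under (E), Axelsson, Keith and McIntosh [AKM] proved square function estimates for $DB$ and $BD$, building on the solution of the Kato problem [AHLMT]. Rosén [R, Theorem 1.1] proved that if both $D_i$ satisfy (E), then for nondegenerate $\psi$
$$\|\psi(tT)f\|_{\rm sq}\approx\|f\|\approx\|\widetilde N_2(\phi(tT)f)\|,\qquad f\in\overline{\operatorname{ran}T}.\tag{1.1}$$

Later work treats $L^p$, Hardy and tent spaces [HM, AS, FMP, AHLR], degenerate weights [BR], and parabolic and kinetic operators [AEN, N]. These works retain coercivity, in the Euclidean or an adapted geometry. Abstract operators $DB$ without square function estimates are known [MY]. To my knowledge, for systems violating (E) and general accretive $B$, there was neither a positive theory coupling different directions nor a counterexample.

### New results

Consider the following condition.

> **(K)** If $\xi,\eta\in\mathbb R^d$, $D(\xi)w=0$ and $D(\eta)w\perp\ker D(\xi)$, then $D(\eta)w=0$.

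**Theorem A.** *Suppose that each of $D_1,D_2$ satisfies (E) or (K). Then $T$ is bisectorial of angle $\omega$ and has a bounded $H^\infty$-calculus. Moreover:*

1. *$\|\psi(tT)f\|_{\rm sq}\lesssim\|f\|$ on $\mathcal H$. The reverse inequality holds on $\overline{\operatorname{ran}T}$ if $\psi$ is nondegenerate.*
2. *$\|\widetilde N_q(\phi(tT)f)\|\approx\|f\|$ on $\mathcal H$ for $1\le q<2$.*
3. *If both $D_i$ satisfy (K), then $\big\|\sup_{t>0}|\phi(tT)f|\big\|\approx\|f\|$ on $\mathcal H$.*

**Theorem B.** *Let $D$ be injective, that is, $\det D(\xi)\not\equiv0$. The following are equivalent.*

1. *$D$ satisfies (K).*
2. *$DB$ has a bounded $H^\infty$-calculus for every accretive $B$.*
3. *There is $\varepsilon\in(0,1)$ such that $\|tDB(1+(tDB)^2)^{-1}f\|_{\rm sq}\le C(B)\|f\|$ whenever $\|B-1\|_\infty\le\varepsilon$.*

Thus Theorem A weakens the ellipticity hypothesis of [R], and for injective systems no further weakening is possible. I do not classify the non-injective systems that satisfy neither condition.

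**Examples.**

* Condition (K) holds if $|D(\xi)z|\approx|P_V\xi||z|$ for some subspace $V\subset\mathbb R^d$, since every kernel is then $0$ or $\mathbb C^N$. It is preserved by direct sums. In particular it holds whenever the $A_k$ commute.
* If $d=2$ and $\det D(\xi)$ has only simple zeros on the unit circle, then (K) holds. At such a zero the kernel is a line $\mathbb Cw$, and $\langle D(\eta)w,w\rangle\neq0$ for $\eta\notin\mathbb R\xi$. So generic planar systems are covered.
* The symbols $\begin{pmatrix}0&\xi_1\\ \xi_1&\xi_2\end{pmatrix}$ and $\begin{pmatrix}\xi_3+\xi_1&\xi_2\\ \xi_2&\xi_3-\xi_1\end{pmatrix}$ violate (K), with $w=(1,0)$. For these systems the square function estimate fails for some $B$ arbitrarily close to $1$.

The restriction $q<2$ is necessary under (K). Take $T=-i\partial_1$ on $\mathbb R^2$, $\phi(\lambda)=(1+i\lambda)^{-1}$ and $f=\delta^{-1/2}1_{[-1,1]\times[0,\delta]}$. Then $\widetilde N_2(\phi(tT)f)\gtrsim x_2^{-1/2}$ for $|x_1|<1/4$ and $\delta<x_2<1/8$. Its norm is unbounded as $\delta\to0$.

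**Corollary (a non-elliptic Kato theorem).** *Let $v_1,\dots,v_N\in\mathbb R^d$, let $\Gamma=\operatorname{diag}(-i\partial_{v_a})$, and let $A$ be accretive. Then $\sqrt{\Gamma A\Gamma}$ has domain $\operatorname{dom}\Gamma$, and*
$$\|\sqrt{\Gamma A\Gamma}\,u\|\approx\sum_a\|\partial_{v_a}u_a\|.$$

Indeed, take $D=\begin{pmatrix}0&\Gamma\\ \Gamma&0\end{pmatrix}$ and $B=\operatorname{diag}(1,A)$. The first block of $(BD)^2$ is $\Gamma A\Gamma$, and $\operatorname{sgn}(BD)$ is bounded by Theorem A.

### Method

Even for $D=\operatorname{diag}(-i\partial_1,-i\partial_2)$ there is no Poincaré inequality, so the usual principal part approximation is unavailable. We compare $DB$ with an adapted martingale, in the spirit of [CJS]. We then prove polynomial bounds for its multilinear expansion, in the spirit of [CMM]. The terms are entangled forms, of which the first is Kovač's twisted paraproduct. The telescoping and reflection argument in Lemma 3.4 follows ideas of [Ko, KT, DT, S].

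The proof of necessity uses lacunary transference to martingale transforms [Bo, GMS]. It also uses the unboundedness of triangular truncation, as in [MY, M].

## 2. Preliminaries

Write
$$R_t^L=(1+itL)^{-1},\qquad Q_t^L=\tfrac i2(R_t^L-R_{-t}^L)=tL(1+t^2L^2)^{-1}.$$
Besides (1.1), we use the following facts.

**(F1)** [AAM, Proposition 3.1] Let $D$ be self-adjoint and $B$ accretive on $\operatorname{ran}D$. Then $BD$ and $DB=(B^*D)^*$ are bisectorial, with angle the angle of accretivity. Also $\mathcal H=B\,\overline{\operatorname{ran}D}\oplus\ker D$ topologically.

**(F2)** [ADM] For bisectorial $L$, the upper estimate $\|Q_t^Lf\|_{\rm sq}\lesssim\|f\|$ implies the upper estimate for every $\psi$. The following are equivalent: upper estimates for both $L$ and $L^*$; two-sided estimates on $\overline{\operatorname{ran}L}$ for one, or every, nondegenerate $\psi$; a bounded $H^\infty$-calculus.

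**(F3)** [R, Propositions 4.3, 4.5, 4.6] Let $D$ satisfy (E) and let $B$ be accretive on its range. Let $\Xi_t$ be uniformly bounded operators with $\|\Xi_tf\|_{\rm sq}\lesssim\|f\|$ on $\mathcal H$ and $\|1_F\Xi_t1_E\|\le C_m(t/\operatorname{dist}(E,F))^m$ for all $m$. Then
$$\|\Xi_tR_t^{BD}Bg\|_{\rm sq}\lesssim\|g\|,\qquad g\in\overline{\operatorname{ran}D}.$$
In [R] one has $\Xi_t=Q_t^{D_2B_2}$, but the proofs use only the listed properties. We need (F3) only when one $D_i$ satisfies (E) and the other (K).

For every system $D$, and $B$ accretive on its range,
$$\|1_FR_t^{DB}1_E\|\lesssim e^{-c\operatorname{dist}(E,F)/|t|}.\tag{2.1}$$
Indeed, conjugation by $e^\varphi$, with $\varphi$ bounded and Lipschitz, changes $1+itDB$ by an operator of norm $O(|t|\|\nabla\varphi\|_\infty)$.

### The structure of systems satisfying (K)

**Lemma 2.1.** *Assume (K). Only finitely many subspaces $H_1,\dots,H_n$ occur as $\ker D(\xi)$, $\xi\in\mathbb R^d$. Put*
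$$V_k=\{\xi:D(\xi)H_k=0\}^\perp,\qquad S(\xi,\tau)=\{k:|P_{V_k}\xi|\le\tau\}.$$
*Let $\pi_S$ be the orthogonal projection onto $\sum_{k\in S}H_k$, and let $\Pi_\tau$ be the Fourier multiplier $\pi_{S(\xi,\tau)}$. Then for $\tau>0$*
$$\|D\Pi_\tau\|\lesssim\tau,\qquad\|(1-\Pi_\tau)u\|\lesssim\tau^{-1}\|Du\|.\tag{2.2}$$

*Proof.* Given $e_1,\dots,e_p\in\mathbb R^d$, put
$$F_0=\mathbb C^N,\qquad F_i=F_{i-1}\cap\ker D(e_i),\qquad G_i=F_{i-1}\ominus F_i.$$
Write $z=z_1+\dots+z_p+z_\infty$ with $z_i\in G_i$ and $z_\infty\in F_p$. We claim that if $r_i>0$ and all ratios $r_{i+1}/r_i$ are small enough, then
$$\Big|D\Big(\sum r_ie_i\Big)z\Big|\approx\sum r_i|z_i|.\tag{2.3}$$
In particular, the kernel of this matrix is $F_p$.

By induction on $p$, each $F_{i-1}$ with $i\le p$ is the kernel of some $D(\xi)$. By (K), the compression of $D(e_i)$ to $F_{i-1}$ has kernel $F_i$. It is Hermitian, so the compression to $G_i$ is invertible.

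As the ratios tend to zero, the map $z\mapsto D(\sum r_ie_i)\sum r_i^{-1}z_i$ converges to $z\mapsto\sum D(e_i)z_i$. Since $D(e_i)z_i\perp F_i$, the limit is block triangular on $\bigoplus G_i$ with invertible diagonal blocks. This proves (2.3).

Every sequence in $\mathbb R^d$ has a subsequence of the form $\xi^\nu=\sum_{i=1}^pr_i^\nu e_i$, with $p\ge0$, fixed $e_i$, $r_i^\nu>0$ and $r^\nu_{i+1}/r_i^\nu\to0$. To see this, take a limiting direction $e_1$, project onto $e_1^\perp$, and repeat. By (2.3), $\ker D(\xi^\nu)$ is eventually constant along this subsequence. Hence there are finitely many kernels.

The first inequality in (2.2) holds because $|D(\xi)h|\lesssim|P_{V_k}\xi||h|$ for $h\in H_k$.

If the second failed, there would be sequences with
$$\tau_\nu|(1-\pi_{S(\xi^\nu,\tau_\nu)})z^\nu|>\nu|D(\xi^\nu)z^\nu|.$$
Pass to a subsequence as above. If $F_p=H_k$, then $P_{V_k}\xi^\nu=0$, so $z_\infty^\nu$ does not contribute to the left side. If $F_{i-1}=H_k$, then $|P_{V_k}\xi^\nu|\lesssim r_i^\nu$, so $z_i^\nu$ contributes only when $\tau_\nu\lesssim r_i^\nu$. The left side is therefore $\lesssim\sum r_i^\nu|z_i^\nu|$, contradicting (2.3). ∎

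## 3. A multilinear martingale inequality

Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of finite sets with uniform probability measures. At each time $j=0,\dots,J$, each $\Omega_k$ carries a partition, which is trivial at time $0$. From time $j$ to $j+1$, all atoms in one direction $k(j)$ are bisected into halves of equal measure, and the other partitions are unchanged.

Let $E_j^k$ be the conditional expectation in the $k$-th variable, and put
$$\Delta_j=E^{k(j)}_{j+1}-E_j^{k(j)}.$$

A *letter* is one of the following:

* multiplication by an $N\times N$ matrix function $b$ with $\|b\|_\infty\le1$;
* a polynomial $P(E^1,\dots,E^n)$ with constant matrix coefficients, affine in each of the commuting symbols $E^k$, whose values on $\{0,1\}^n$ are contractions.

A *word* $W$ of length $m$ is a formal product of $m$ letters. It *involves* $k$ if some letter depends on $E^k$, and is *$k$-free* otherwise. It *contains* $E^k$ if some letter equals $E^k$.

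Substituting $E_j^k$ for $E^k$ gives a contraction $W_j$ on $L^2(\Omega;\mathbb C^N)$. Adjoints of words are words. Put $d_jW=W_{j+1}-W_j$.

**Theorem 3.1.** *There is $C=C(n,N)$ such that every word of length at most $m$, $m\ge1$, satisfies*
$$\sum_j\|d_jW\,f\|^2+\big\|\sup_j|W_jf|\big\|^2\le Cm^C\|f\|^2.$$

In this section all words have length $O(m)$, and $a\prec b$ means $a\le Cm^Cb$. A *short sum* is a linear combination whose number of terms and coefficients are $\prec1$. Constants never depend on $\Omega$, $J$ or the letters.

### 3.1 Regular words and their kernels

A letter involving $l$ splits as
$$P=P^0+2P^1E^l,\qquad P^0=P|_{E^l=0},\quad P^1=\tfrac12\big(P|_{E^l=1}-P^0\big),\tag{3.1}$$
where $P^0,P^1$ are $l$-free letters.

Call a word *regular* if, for every direction $k$ that it involves, the first and last letters involving $k$ equal $E^k$. Expand a word by (3.1), and group the terms according to the first and last letters in which the second summand is chosen. The letters between those two recombine into the original ones.

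Doing this for each direction shows that **every word is a short sum of regular words**. We discard words with a zero letter. Then, if the original word contains $E^k$, so does every resulting word.

Let $\mu=\bigotimes\mu_k$ be any product probability measure on $\Omega$. Interpreting $E^k$ as integration against $\mu_k$ gives a contraction $W_\mu$ on $L^2(\mu)$. If $W$ is regular and involves exactly the directions in $A$, then
$$W_\mu f(x)=\int K_W(x,y)f(y)\,d\mu_A(y_A),\qquad y_k=x_k\ \text{ for }k\notin A.$$
The kernel is obtained by expanding the letters into monomials. It is a polynomial in the measures $\mu_k$, $k\in A$. It is determined by $W_\mu$ when $\mu$ has full support, and kernel identities and bounds extend to all $\mu$ by continuity.

For regular words $W,W'$ with direction sets $A,A'$,
$$K_{WW'}(x,y)=\int K_W(x,z)K_{W'}(z,y)\,d\mu_{A\cap A'}(z_{A\cap A'}),\tag{3.2}$$
where $z_k=x_k$ for $k\notin A$ and $z_k=y_k$ for $k\notin A'$.

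**Lemma 3.2.** *For regular $W$, $|K_W|\prec1$ uniformly in $\mu$.*

*Proof.* Induct on $|A|$, the empty case being trivial. Freeze the variables outside $A$. Write $W=UE^kW'$, where the displayed letter is the first one by which all directions of $A$ have appeared.

Then $U$ is a short sum of regular words with direction set $A\setminus\{k\}$. By induction, $\|UE^k\|_{L^1\to L^\infty}\prec1$. Since $W'$ is an $L^2$ contraction, $\|W\|_{L^\infty\to L^\infty}\prec1$.

Together with the induction hypothesis and regularization, this bounds on $L^\infty$ every word involving only directions in $A$. By duality the same holds on $L^1$. Applying this to $W'$ gives $\|W\|_{L^1\to L^\infty}\prec1$. ∎

A *box* $I$ of time $j$ is a product of atoms of time $j$. Let $\mu_I$ be the uniform probability measure on it. On $I$, the operator $W_j$ equals $W_{\mu_I}$. Hence, for regular $W$,
$$|W_jf|\prec\Big(\prod_{k\in A}E_j^k\Big)|f|.\tag{3.3}$$
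Doob's inequality in each variable now proves the maximal estimate in Theorem 3.1.

### 3.2 A Carleson estimate

Let $S\subset\{1,\dots,n\}$. A *monomial over $S$* is a finite product of real or imaginary parts of entries of kernels $K_W(x,y)$, where each $W$ is regular and involves only directions in $S$. The coordinates $x_k,y_k$ are chosen from a finite list of *$k$-variables* ranging over $\Omega_k$, with $x_k=y_k$ if $W$ is $k$-free.

For a monomial $F$, the function $\int F$ of $\mu$ is obtained by integrating each $k$-variable against $\mu_k$. In this subsection constants may also depend on the number of factors.

An *$l$-slice* is a monomial built from $l$-free words that has only one $l$-variable.

A box $I$ of time $j<J$ has two children $I_\pm$. Put $k(I)=k(j)$, and let $\delta_I$ be half the difference of the $k(I)$-th marginals of $\mu_{I_+}$ and $\mu_{I_-}$. For a function $\Phi(\mu)$ and an $l$-slice $G$, define
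$$\square_I\Phi=\tfrac12\Phi(\mu_{I_+})+\tfrac12\Phi(\mu_{I_-})-\Phi(\mu_I),\qquad e_I(G)=\int\Big(\int G\,d\delta_I\Big)^2.$$
Here $e_I(G)$ is defined when $k(I)=l$. The inner integral is in the $l$-variable, and everything else is evaluated with $\mu_I$. We set $e_I(G)=0$ when $k(I)\ne l$.

**Lemma 3.3.** *Let $F$ be a monomial over $S$ and let $l\in S$. There is a family $\mathcal G$ of $\prec1$ $l$-slices over $S\setminus\{l\}$ such that*
$$\Big|\square_I\int F\Big|\prec\sum_{G\in\mathcal G}e_I(G)\qquad\text{whenever }k(I)=l.$$
*Each slice has a bounded number of factors. For $k\notin S$, it uses only the $k$-variables of $F$.*

*Proof.* Call a word *closed* if it begins and ends with $E^l$; the single letter $E^l$ is allowed. The kernel of a closed regular word does not depend on $x_l$ or $y_l$.

A regular word involving $l$ has the form $UMU'$, with $U,U'$ $l$-free and $M$ closed. Regularize these three words and apply (3.2). The total direction set is unchanged, since each letter $E^k$ persists. New variables arise only in directions of $S\setminus\{l\}$.

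Now collect the $l$-free factors according to their $l$-variable. This writes $\int F$ as a short sum of expressions
$$\int\prod_i\Big(\int G_i\,d\mu_l\Big)\prod_aM_a.\tag{3.4}$$
The $G_i$ are $l$-slices, the $M_a$ are real or imaginary parts of entries of kernels of closed regular words, and the outer integral is over variables in directions other than $l$. The number of factors is bounded.

Take $\mu=\mu_I$, replace $\mu_l$ by the probability measure $\mu_l+s\delta_I$, $|s|\le1$, and differentiate in $s$. The derivative of $\int G_i\,d\mu_l$ is $\int G_i\,d\delta_I$.

To differentiate the kernel of a closed word $M$, expand its interior letters by (3.1). In each term, $\mu_l$ enters through one integration for each gap between consecutive letters $E^l$. Leibniz's rule replaces one of these integrations by integration against $\delta_I$. Group the terms according to the two letters of $M$ that supply the ends of this gap. There are $O(m^2)$ choices, and the letters outside the gap recombine.

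After regularization, $\partial_sK_M$ is therefore a short sum of compositions, as in (3.2), of three kernels
$$K_{M'},\qquad\int K_Z\,d\delta_I,\qquad K_{M''},$$
where $M',M''$ are closed and $Z$ is $l$-free.

So the derivative of (3.4) is a short sum of expressions of the same kind, each with one additional factor $\int G\,d\delta_I$ in the integrand. That factor does not depend on $s$. A second differentiation produces a second such factor. The slices that occur do not depend on $I$.

Bound all other factors by Lemma 3.2 and use $|ab|\le a^2+b^2$. The result follows because $|\square_I\Phi|\le\sup_{|s|\le1}|\partial_s^2\Phi|$. ∎

**Lemma 3.4.** *Let $l\notin S$, and let $G$ be an $l$-slice over $S$ with at most two $k$-variables for each $k\notin S$. Then for every box $I_0$*
$$\sum_{I\subset I_0}|I|\,e_I(G)\prec|I_0|.$$

*Proof.* Induct on $|S|$. Let $R$ be the set of directions outside $S\cup\{l\}$. Name the $k$-variables $x_k^0,x_k^1$ for $k\in R$, and put $x^\epsilon=(x_k^{\epsilon_k})_{k\in R}$. Each factor of $G$ uses just one $k$-variable for each $k\in R$. Thus
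$$G=\prod_{\epsilon\in\{0,1\}^R}G_\epsilon(z,x^\epsilon,Y),$$
where $z$ is the $l$-variable and $Y$ denotes the variables in directions of $S$.

Let $\sigma=(\sigma_k)_{k\in R}$ range over all tuples of maps $\sigma_k:\{0,1\}\to\{0,1\}$. Define
$$G^\sigma=\prod_\epsilon G_{\sigma(\epsilon)}(z,x^\epsilon,Y),\qquad\Phi(\mu)=\sum_\sigma\int\Big(\int G^\sigma\,d\mu_l(z)\Big)^2.$$
The $G_\epsilon$ are real and depend on $\mu_k$ only for $k\in S$. There are three cases.

* If $k(I)=l$, then $\square_I\Phi=\sum_\sigma e_I(G^\sigma)\ge e_I(G)$.
* If $k=k(I)\in R$, expand the square using two $l$-variables. Fix all variables except $x_k^0,x_k^1$, and all maps except $\sigma_k$. The integrand has the form $h_{\sigma_k(0)}(x_k^0)\,h_{\sigma_k(1)}(x_k^1)$, with real $h_0,h_1$ independent of $\mu_k$. Summing over $\sigma_k$ and integrating gives $(\int(h_0+h_1)\,d\mu_k)^2$, which is convex in $\mu_k$. Hence $\square_I\Phi\ge0$.
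* If $k=k(I)\in S$, apply Lemma 3.3 to $\Phi$. It produces $k$-slices over $S\setminus\{k\}$ to which the induction hypothesis applies. These boxes therefore contribute $\prec|I_0|$ to $\sum_{I\subset I_0}|I||\square_I\Phi|$. This case is absent when $S=\emptyset$.

Finally, $\sum_{I\subset I_0}|I|\,\square_I\Phi$ telescopes. It is $\prec|I_0|$, because $|\Phi|\prec1$ by Lemma 3.2. Combining the three cases proves the lemma. ∎

**Lemma 3.5.** *Suppose that $X$ begins with $E^l$ and contains every $E^k$. Then, for every word $U$,*
$$\sum_{j:\,k(j)=l}\|\Delta_j(UX)_jf\|^2\prec\|f\|^2.$$

*Proof.* Use (3.1) and group terms by the first occurrence of $E^l$. This writes $UX$ as a short sum of words $ZX'$, where $Z$ is regular and $l$-free, and $X'$ begins with $E^l$ and ends with $X$.

On a box $I$ of time $j$, the function $v=X_j'f$ is independent of $x_l$. By (3.3), $|v|\prec\langle|f|\rangle_I$ there, where $\langle\cdot\rangle_I$ denotes the average. On $I$ we have $\Delta_jg=\pm\int g\,d\delta_I(x_l)$. Therefore
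$$\int_I|\Delta_jZ_jv|^2\prec|I|\,\langle|f|\rangle_I^2\sum_Ge_I(G),$$
where $G$ runs over the real and imaginary parts of the entries of $K_Z(x,y)$. Apply Lemma 3.4 and the martingale Carleson embedding theorem. ∎

### 3.3 Proof of Theorem 3.1

Induct on $n$, the case $n=0$ being trivial. A word that does not involve some direction is covered by the induction hypothesis, after freezing that variable.

Let $V(m)$ be the supremum of $(\sum_j\|d_jW\,f\|^2)^{1/2}$ over $\|f\|\le1$ and words of length at most $m$. Trivially $V(m)\le2\sqrt J$. If $k(j)=l$, every word $Y$ satisfies
$$\Delta_jY_j=d_j(E^lY)-E^l_{j+1}d_jY,\qquad\Delta_jY_{j+1}=d_j(E^lY)-E_j^ld_jY.\tag{3.5}$$

Let $\|f\|\le1$, and let $W$ be regular and involve all directions. Then
$$\sum_j\|d_jW\,f\|^2=\|W_Jf\|^2-\|W_0f\|^2-2\operatorname{Re}\sum_j\langle d_jW\,f,W_jf\rangle.\tag{3.6}$$

Fix $l$ and consider times with $k(j)=l$. By (3.1) and telescoping over the letters,
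$$d_jW=2\sum_pU_j^p\,\Delta_j\,Y^p_{j+1}.$$
Here $p$ runs over the positions of letters $P$ involving $l$. The word $Y^p$ is the part of $W$ after that letter, and $U^p$ is the part before it followed by $P^1$. Hence
$$|\langle d_jW\,f,W_jf\rangle|\le2\sum_p\|\Delta_jY^p_{j+1}f\|\;\|\Delta_j((U^p)^*W)_jf\|.\tag{3.7}$$
By (3.5), each of the two factors has $\ell^2$ norm in $j$ at most $2V(Cm)$.

One of the two factors in fact has $\ell^2$ norm $\prec1$. To see this, let $X$ be the final segment of $W$ starting at its first letter $E^l$. Since $W$ is regular, $X$ contains $E^k$ for every $k$ that it involves.

* If $X$ involves all directions, Lemma 3.5 bounds the second factor.
* Otherwise $E^lY^p$ omits a direction. Then (3.5) and the induction hypothesis bound the first factor.

From (3.6), (3.7) and regularization we obtain an integer $C=C(n,N)$ such that
$$V(m)^2\le Cm^C\big(1+V(Cm)\big)\qquad\text{for all }m\ge1.$$
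The number $\kappa=\sup_mm^{-C}(1+V(m))$ is finite, and the last inequality gives $\kappa^2\le2+2C^{C+1}\kappa$. So $\kappa$ is bounded in terms of $n$ and $N$. ∎

## 4. The operators $DB$ and $BD$

We use the one-dimensional Sobolev inequality on intervals $\Lambda_j=(2^{-j-1},2^{-j}]$. For $u$ independent of $t$,
$$\sup_{t\in\Lambda_j}|F_t-u|^2\lesssim\int_{\Lambda_j}\big(|F_t-u|^2+|t\partial_tF_t|^2\big)\frac{dt}t.\tag{4.1}$$
Suprema always refer to the version that is continuous in $t$ for almost every $x$.

**Proposition 4.1.** *Let $D$ satisfy (K), let $B$ be accretive, and let $L=BD$ or $DB$. Then*
$$\|Q_t^Lf\|_{\rm sq}+\big\|\sup_{t>0}|R_t^Lf|\big\|\lesssim\|f\|.$$

*Proof.* Since $DB=B^{-1}(BD)B$, it suffices to treat $L=BD$. Put $A=B^{-1}$. After multiplying $B$ by a positive constant, we may assume $\|1-A\|_\infty<1$.

We have $R_t:=R^L_t=(A+itD)^{-1}A$. By accretivity, $(A+itD)^{-1}$ and $tD(A+itD)^{-1}$ are uniformly bounded, and likewise with $A^*$. Thus (2.2) and duality give
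$$\|(1-R_t)\Pi_\tau\|\lesssim|t|\tau,\qquad\|(A+itD)^{-1}(1-\Pi_\tau)\|\lesssim(|t|\tau)^{-1}.\tag{4.2}$$

*Step 1: lifting to a product space.* Use the notation of Lemma 2.1 and fix $J$. Let $\Omega_k$ be a cube of side $2^J$ in $V_k$ with normalized measure, or a point if $V_k=0$. For $|j|\le J$, let $E_j^k$ average over its dyadic subcubes of side $2^{-j}$. Define an isometry $\mathcal J:\mathcal H\to L^2(\mathbb R^d\times\Omega;\mathbb C^N)$ and a coefficient $\tilde A$ by
$$\mathcal Jf(x,y)=f(x+y_1+\dots+y_n),\qquad\tilde A(x,y)=A(x+y_1+\dots+y_n).$$
Then $\mathcal J^*\tilde A=A\mathcal J^*$. Consider the letter
$$\mathsf P=\sum_S\pi_S\prod_{k\in S}E^k\prod_{k\notin S}(1-E^k).$$
The operator $\mathsf P_j$ is the orthogonal projection onto the sum over $k$ of the spaces of $H_k$-valued functions fixed by $E_j^k$. In particular $\mathsf P_j$ increases with $j$. We claim that
$$\|\mathsf P_j\mathcal J(1-\Pi_\tau)\|\lesssim2^j/\tau,\qquad\|(1-\mathsf P_j)\mathcal J\Pi_\tau\|\lesssim\tau/2^j.\tag{4.3}$$

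The Fourier transform of $\mathcal Jg$ in $x$ is $\hat g(\xi)\prod_ke^{i\xi\cdot y_k}$. The numbers $p_k=\|E_j^ke^{i\xi\cdot y_k}\|^2_{L^2(\Omega_k)}$ satisfy
$$p_k\lesssim(2^{-j}|P_{V_k}\xi|)^{-2},\qquad1-p_k\lesssim(2^{-j}|P_{V_k}\xi|)^2.$$
By orthogonality,
$$\|\mathsf P_j\mathcal Jg\|^2=\int\sum_S\prod_{k\in S}p_k\prod_{k\notin S}(1-p_k)\,|\pi_S\hat g(\xi)|^2\,d\xi.$$
The same formula holds with $1-\mathsf P_j$ and $1-\pi_S$.

If $\Pi_\tau g=0$, only sets $S\not\subset S(\xi,\tau)$ contribute to the first formula. Their total weight is at most $\sum_{k\notin S(\xi,\tau)}p_k$. If $\Pi_\tau g=g$, only sets $S\not\supset S(\xi,\tau)$ contribute to the second. Their total weight is at most $\sum_{k\in S(\xi,\tau)}(1-p_k)$. This proves (4.3).

*Step 2: an adapted martingale.* For $|j|\le J$ put
$$U_j=\sum_{m\ge0}\big(\mathsf P_j(1-\tilde A)\big)^m\,\mathsf P_j\tilde A\mathcal Jf.$$
Then $U_j=\mathsf P_jU_j$ and $\mathsf P_j\tilde A(U_j-\mathcal Jf)=0$. Set $U_{-J-1}=0$, $U_{J+1}=\mathcal Jf$ and $F_j=U_j-U_{j-1}$.

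Apply Theorem 3.1 to each term of the series, for fixed $x$. The theorem extends from finite sets to cubes by approximating coefficients and functions by dyadic step functions. Passing from $j$ to $j+1$ takes a fixed number $\sum\dim V_k$ of bisections. Since $\|1-\tilde A\|_\infty<1$, the polynomial bounds are summable, and uniformly in $J$
$$\sum_j\|F_j\|^2+\big\|\sup_j|U_j|\big\|^2\lesssim\|f\|^2.\tag{4.4}$$

*Step 3: comparison with the resolvent.* Put $f_j=\mathcal J^*F_j$, so that $f=\sum_{j=-J}^{J+1}f_j$. Let $2^{-J}\le|t|\le2^J$, and apply (4.2) and the adjoints of (4.3) with $\tau=(2^j/|t|)^{1/2}$.

If $2^j|t|\le1$, then $f_j=\mathcal J^*\mathsf P_jF_j$, and
$$\|(1-R_t)f_j\|\lesssim(|t|\tau+2^j/\tau)\|F_j\|\lesssim(2^j|t|)^{1/2}\|F_j\|.$$
If $2^j|t|>1$, then $Af_j=\mathcal J^*(1-\mathsf P_{j-1})\tilde AF_j$, and
$$\|R_tf_j\|\lesssim\big((|t|\tau)^{-1}+\tau/2^j\big)\|F_j\|\lesssim(2^j|t|)^{-1/2}\|F_j\|.$$
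Define $j(t)$ by $t\in\Lambda_{j(t)}$. Schur's test and (4.4) give
$$\int_{2^{-J}}^{2^J}\|R_{\pm t}f-\mathcal J^*U_{j(t)}\|^2\frac{dt}t\lesssim\|f\|^2.\tag{4.5}$$
Subtracting the two signs and letting $J\to\infty$ proves the square function estimate.

By (F2) we then have $\|t\partial_tR_tf\|_{\rm sq}\lesssim\|f\|$. Also $\sup_j|\mathcal J^*U_j|\le\mathcal J^*\sup_j|U_j|$. The maximal estimate follows from (4.1), (4.4) and (4.5). ∎

## 5. Proof of Theorem A

Write $R_t^1,Q_t^1$ for the operators associated with $B_1D_1$, and $R_t^2,Q_t^2$ for those associated with $D_2B_2$. Since $\operatorname{ran}D_2\subset\ker D_1$,
$$1+\lambda T=(1+\lambda B_1D_1)(1+\lambda D_2B_2)\qquad(\lambda\ne0),$$
including domains. By (F1), $T$ is closed with spectrum in the bisector of angle $\omega$, and $(1+\lambda T)^{-1}$ is uniformly bounded outside every larger bisector. Density of the domain is then automatic in a Hilbert space. Moreover,
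$$R_t^T=R_t^2R_t^1,\qquad Q_t^T=Q_t^2R_t^1+R_{-t}^2Q_t^1,\qquad T^*=B_2^*D_2+D_1B_1^*.\tag{5.1}$$

If $D_i$ satisfies (K), we may assume that $B_i$ is accretive on all of $\mathcal H$. Indeed, by Lemma 2.1, outside finitely many proper subspaces $\ker D_i(\xi)$ is the common kernel of all values of the symbol. Hence $\overline{\operatorname{ran}D_i}=\pi\mathcal H$ for a constant orthogonal projection $\pi$. Replace $B_1$ by $B_1\pi+c(1-\pi)$, or $B_2$ by $\pi B_2+c(1-\pi)$, with $c$ large. This does not change $T$.

We label the cases by the conditions satisfied by $(D_1,D_2)$. Case (E,E) follows from (1.1), together with $\phi(tT)f=f$ on $\ker T$.

### Square functions

**Case (K,K).** Put
$$\mathbf D=\begin{pmatrix}D_2&0\\0&D_1\end{pmatrix},\qquad\mathbf B=\begin{pmatrix}B_2&\epsilon B_2B_1\\0&B_1\end{pmatrix}.$$
Then $\mathbf D$ satisfies (K), and $\mathbf B$ is accretive for small $\epsilon>0$. Solving the triangular system gives
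$$R_t^Tf=\begin{pmatrix}\epsilon^{-1}&B_1\end{pmatrix}R_t^{\mathbf{DB}}\begin{pmatrix}0\\B_1^{-1}f\end{pmatrix}.\tag{5.2}$$
Proposition 4.1 gives the upper estimate for $T$, and likewise for $T^*$. Now apply (F2).

**Case (E,K).** Split $f=f'+f''$ with $f'\in B_1\overline{\operatorname{ran}D_1}$ and $f''\in\ker D_1$. Then
$$Q_t^Tf=Q_t^2R_t^1f'+Q_t^2f''+R_{-t}^2Q_t^1f'.$$
Proposition 4.1 and (2.1) allow us to apply (F3), with $\Xi_t=Q_t^2$, to the first term. Proposition 4.1 and (1.1) bound the other two.

For the lower estimate, let $f\in\overline{\operatorname{ran}T}$, so that $f''\in\overline{\operatorname{ran}D_2}$. The orthogonal projection $\mathbb P_1$ onto $\overline{\operatorname{ran}D_1}$ is bounded below on $B_1\overline{\operatorname{ran}D_1}$, and $\mathbb P_1Q_t^Tf=\mathbb P_1Q_t^1f'$. The two-sided estimates for $B_1D_1$ and $D_2B_2$ therefore give
$$\|f'\|\lesssim\|Q_t^Tf\|_{\rm sq},\qquad\|f''\|\lesssim\|Q_t^Tf''\|_{\rm sq}\lesssim\|Q_t^Tf\|_{\rm sq}+\|f'\|.$$
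Apply (F2) again.

**Case (K,E).** The adjoint $T^*$ falls under the preceding case, so (F2) applies.

### Maximal functions

The lower bounds hold because $\phi(tT)f\to f$ in $L^2$ as $t\to0$.

For the upper bounds, apply part 1 to $\psi(\lambda)=\phi(\lambda)-(1+i\lambda)^{-1}$ and to $\lambda\psi'(\lambda)$. By (4.1), $\|\sup_t|\psi(tT)f|\|\lesssim\|f\|$. If $\mathcal M$ is the Hardy–Littlewood maximal operator, then
$$\widetilde N_qF\le\mathcal M\big(\sup_t|F_t|^q\big)^{1/q},$$
and $\mathcal M$ is bounded on $L^{2/q}$ for $q<2$. It remains to treat $R_t^Tf$.

**Case (K,K).** Formula (5.2) and Proposition 4.1 prove part 3, and hence part 2.

**Case (E,K).** Proposition 4.1 handles $R_t^Tf''=R_t^2f''$. For $F_t=R_t^1f'$, (1.1) gives $\|\widetilde N_2F\|\lesssim\|f'\|$. Let $\widetilde N_2^{(k)}$ be defined with the balls $B(x,2^kt)$. By (2.1) and the change of aperture estimate [R, Section 5], for any large $a$,
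$$\|\widetilde N_2(R_t^2F_t)\|\lesssim\sum_{k\ge0}2^{-ak}\|\widetilde N_2^{(k)}F\|\lesssim\sum_{k\ge0}2^{-ak+kd/2}\|\widetilde N_2F\|\lesssim\|f'\|.$$

**Case (K,E).** We first show that (2.1) holds for $R_t^2$ in $L^q$ when $q<2$ is close to $2$. Drop the index $2$, and let $\mathbb P$ be the orthogonal projection onto $\overline{\operatorname{ran}D}$. By (E), its symbol is smooth away from $0$. For $|\xi|\ge1$,
$$(1+iD(\xi))^{-1}=1-\mathbb P(\xi)+\mathbb P(\xi)\big(1+iD(\xi)+|\xi|(1-\mathbb P(\xi))\big)^{-1}.$$
Mikhlin's theorem and scaling therefore bound $R_t^D$ uniformly on $L^{3/2}$.

Rescale $B$ so that $\theta=\|\mathbb P(1-B)\mathbb P\|<1$. With $X_t=(1-R_t^D)(1-B)$ we have
$$R_t^{DB}=\sum_{m\ge0}X_t^mR_t^D,\qquad\|X_t^m\|_{2\to2}\lesssim\theta^{m-1},\qquad\|X_t^m\|_{3/2\to3/2}\le C^m\quad(m\ge1).$$
By interpolation, the series converges in $L^q$, uniformly in $t$, for $q$ close to $2$. Interpolating again with (2.1) gives the off-diagonal bounds.

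Put $g=\sup_t|R_t^1f|$. Summing over annuli gives $\widetilde N_q(R_t^2R_t^1f)\lesssim\mathcal M(g^q)^{1/q}$, and $\|g\|\lesssim\|f\|$ by Proposition 4.1. Smaller $q$ follow from Hölder's inequality. ∎

## 6. Proof of Theorem B

Theorem A with $D_1=0$ gives (1)⇒(2), and (F2) gives (2)⇒(3). Assume that (3) holds and (K) fails. Then there are $\xi,\eta$ and a unit vector $w$ with
$$D(\xi)w=0,\qquad0\ne D(\eta)w\perp\ker D(\xi).$$
Let $Z$ be the plane spanned by $\xi$ and $\eta$. Put $\rho_t(\cdot)=(1+itD(\cdot))^{-1}$ and $r(t)=(1+it)^{-1}$.

### 6.1 Three limits of the resolvent symbol

**Lemma 6.1.** *There are $\zeta\in Z$, $\gamma>0$, a unit vector $z$ and a sequence $\beta_\nu\in\mathbb R^d$ with the following property. For all $\sigma\in Z$ and nonzero real $a,t$, as $\nu\to\infty$,*
$$\langle\rho_t(a\nu\xi+\sigma)w,w\rangle\to1,\qquad\langle\rho_t(a\nu\zeta+\sigma)w,w\rangle\to1-\gamma,\qquad\rho_t(a\beta_\nu+\sigma)z\to r(ta)z.$$

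*Proof. First limit.* The bounded vectors $u_\nu=\rho_t(a\nu\xi+\sigma)w$ satisfy
$$u_\nu+ita\nu D(\xi)u_\nu+itD(\sigma)u_\nu=w.$$
So every limit point $u$ lies in $\ker D(\xi)$. Pair the equation with $w$. Since $D(\sigma)w\perp\ker D(\xi)$, we get $\langle u,w\rangle=1$.

*Second limit.* Choose $\zeta\in Z\setminus\mathbb R\xi$ at which the rank of the symbol is maximal on $Z$. Put $H=\ker D(\zeta)$, and note that $w\notin H$.

The rank is locally constant on $Z$ near $\zeta$. Hence each $h\in H$ is a limit of vectors $h_s\in\ker D(\zeta+s\sigma)$ as $s\to0$. For $s\neq0$ these satisfy $D(\sigma)h_s\perp H$, so $D(\sigma)H\perp H$.

Every limit point $u$ of $\rho_t(a\nu\zeta+\sigma)w$ lies in $H$. Pairing the resolvent equation with vectors of $H$ gives $u=P_Hw$. Take $\gamma=1-|P_Hw|^2$.

*Third limit.* Put
$$H_0=\{u\in\ker D(\xi):D(\eta)u\perp\ker D(\xi)\}.$$
Then $D(\sigma)H_0\perp H_0$. Since $D$ is injective, we can choose $\alpha_\nu=\nu^3\xi+\nu\eta+O(1/\nu)$ with $D(\alpha_\nu)$ invertible.

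If $u_\nu$ and $D(\alpha_\nu)u_\nu$ are bounded, then all limit points of $u_\nu$ lie in $H_0$. To see this, first divide by $\nu^3$. Then pair with $\ker D(\xi)$ and divide by $\nu$.

Choose $w'$ with $D(\xi)w'=-D(\eta)w$. Then $D(\alpha_\nu)(w+\nu^{-2}w')\to0$. So $D(\alpha_\nu)$ has eigenvalues $0\ne\epsilon_\nu\to0$, with unit eigenvectors $z_\nu$. Pass to a subsequence with $z_\nu\to z\in H_0$, and put $\beta_\nu=\alpha_\nu/\epsilon_\nu$. Thus $D(\beta_\nu)z_\nu=z_\nu$.

For $u_\nu=\rho_t(a\beta_\nu+\sigma)z$, the vectors $D(\alpha_\nu)u_\nu$ are bounded. So every limit point $u$ lies in $H_0$. Pairing the resolvent equation with $z_\nu$ gives $\langle u,z\rangle=r(ta)$. Pairing it with $u_\nu$ gives $|u|^2=\operatorname{Re}\langle u,z\rangle=|r(ta)|^2$. Hence $u=r(ta)z$. ∎

### 6.2 A necessary multilinear estimate

Let $C(B)$ be the best constant in (3). For $B=1+b$ with $\|b\|_\infty\le\varepsilon$, and $R_t=R_t^D$,
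$$R_t^{DB}=\sum_{m\ge0}\big(-(1-R_t)b\big)^mR_t.$$
By this formula and Fatou's lemma, $C(B)$ is lower semicontinuous under almost everywhere convergence. It is also translation invariant.

It follows that $C(B)$ is bounded on $\{\|B-1\|_\infty\le\varepsilon\}$. Otherwise, choose $B^{(i)}$ with $C(B^{(i)})\to\infty$. Construct $B$ that agrees with translates of $B^{(i)}|_{B(0,p)}$ on disjoint balls, for all $i,p\in\mathbb N$, and equals $1$ elsewhere. Then $C(B)\ge C(B^{(i)})$ for every $i$, contradicting (3).

Apply Cauchy's formula to $b=s_1b_1+s_2b_2$ and extract the coefficient of $s_1s_2$. For $\|b_1\|_\infty,\|b_2\|_\infty\le1$ this gives
$$\|(\Gamma_t-\Gamma_{-t})f\|_{\rm sq}\le C_0\|f\|,\tag{6.1}$$
where
$$\Gamma_t=(1-R_t)b_1(1-R_t)b_2R_t+(1-R_t)b_2(1-R_t)b_1R_t.$$

### 6.3 Transference to a torus

Let $M$ be even and $\zeta_0,\dots,\zeta_M\in\mathbb R^d$. Then (6.1) holds with the same constant on $\mathbb T^{1+M}$, with $R_t$ the multiplier $\mathbf n\mapsto\rho_t(\sum n_s\zeta_s)$.

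This is the usual de Leeuw argument. For trigonometric polynomials $b_1,b_2,f$, compose with $x\mapsto\theta+(\zeta_s\cdot x)_s$. Multiply $f$ by $\ell^{-d/2}\chi(x/\ell)$, where $\chi$ is a Schwartz function of norm one. Apply (6.1), average its square over $\theta$, and let $\ell\to\infty$, using continuity of $\rho_t$ and Fatou's lemma. Fejér approximation gives general $b_1,b_2,f$.

By Fatou's lemma, the inequality also persists under pointwise limits of the multipliers. Choose
$$\zeta_0=\beta_{\nu_0},\qquad\zeta_s=\nu_s\zeta\ \ (s\text{ odd}),\qquad\zeta_s=\nu_s\xi\ \ (s\ge2\text{ even}).$$
Let $\nu_0\to\infty$ first, then $\nu_M$, then $\nu_{M-1}$, and so on. Since $\|\rho_t\|\le1$ and $\|t\partial_t\rho_t\|\le1$, each limit exists along a subsequence, for all $\mathbf n$ and $t\ne0$.

From now on, $R_t$ denotes the limit multiplier and $m_t(\mathbf n)$ its symbol. It satisfies (6.1), and $m_t^*=m_{-t}$. Lemma 6.1 gives two further properties.

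**(a)** If $n_0\ne0$, then $m_t(\mathbf n)z=r(tn_0)z$ and $z^*m_t(\mathbf n)=r(tn_0)z^*$.

**(b)** For scalar $g$ independent of $\theta_0$,
$$w^*(1-R_t)(gw)=\gamma\,\mathcal Tg,\qquad\mathcal T=\sum_{s\text{ odd}}(\mathcal E_s-\mathcal E_{s-1}).$$
Here $\mathcal E_s$ is the conditional expectation given $\theta_1,\dots,\theta_s$. Indeed, when $n_0=0$, the entry $w^*(1-m_t(\mathbf n))w$ equals $\gamma$ if the last nonzero $n_s$ has odd index, and $0$ otherwise.

### 6.4 The contradiction

Put $\varepsilon_s=1_{[\pi,2\pi)}(\theta_s)$, and define
$$\kappa=\sum_{s=1}^M2^{M-s}\varepsilon_s,\qquad G=\sum_k1_{\{\kappa=k\}}\,\mathcal T1_{\{\kappa<k\}}.$$
On $\{\kappa=k\}$ we have $\mathcal E_s1_{\{\kappa<k\}}=\sum_{p>s}2^{s-p}\varepsilon_p$. Therefore
$$G=\sum_{p=1}^Mc_p\varepsilon_p,\qquad c_p=\sum_{s=0}^{p-1}(-1)^{s+1}2^{s-p},\qquad|c_p|\ge\tfrac14.$$
The $\varepsilon_p$ are independent with variance $1/4$, so
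$$\|G\|^2\ge M/64.\tag{6.2}$$

For a large integer $L$, put $\lambda_k=L^{2k+1}$ and $\mu_k=L^{2k+2}$. Test (6.1) with
$$f=e^{i\mu_\kappa\theta_0}z,\qquad b_2=e^{-i\mu_\kappa\theta_0}wz^*,\qquad b_1=e^{i\lambda_\kappa\theta_0}zw^*.$$

By (a), $b_2R_tf=r(t\mu_\kappa)w$. By (b) and then (a), the first summand of $\Gamma_tf$ equals
$$\gamma\,e^{i\lambda_\kappa\theta_0}\big(1-r(t\lambda_\kappa)\big)\,\mathcal T[r(t\mu_\kappa)]\,z.$$
In the second summand, the successive $\theta_0$-frequencies are $\mu_\kappa$, $\lambda_\kappa+\mu_\kappa$ and $\lambda_\kappa$. All are nonzero. By (a), the $z$-component of that summand is bounded pointwise by $|r(t\mu_\kappa)|$.

Fix $k$ and take $t=u/\lambda_k$ with $1\le u\le2$. As $L\to\infty$, $r(\pm t\mu_\kappa)\to1_{\{\kappa<k\}}$. Hence, on $\{\kappa=k\}$,
$$|\langle(\Gamma_t-\Gamma_{-t})f,z\rangle|\longrightarrow\gamma\,|r(u)-r(-u)|\,|G|.$$
Integrate the square over $1\le u\le2$ and over $\{\kappa=k\}$, and sum over $k$. By (6.1) and Fatou's lemma, $\gamma^2\|G\|^2\lesssim C_0^2$. This contradicts (6.2) for large $M$. ∎

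**Remark.** Injectivity was used only for the third limit in Lemma 6.1. For $D=\operatorname{curl}\oplus(-i\partial_1)$ on $\mathbb R^3$, take $\xi=e_2$, $\eta=e_3$ and $w=(e_2,0)$. The third limit then holds with $\beta_\nu=e_1$ and $z=(0,1)$. So statement (3) of Theorem B can fail for the direct sum of an (E)-system and a (K)-system, although Theorem A allows the two summands as $D_1$ and $D_2$.
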